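\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Predecessors in Ordered Multi-Pushdown Automata]
{Predecessors in Ordered Multi-Pushdown Automata:\\ A Proof by Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Atig's theorem that backward reachability in ordered
multi-pushdown automata preserves recognizability, at a cost doubly exponential
in the number of stacks. First, we interpret stack symbols as matrices over the
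min-plus semiring and read the transitions as equations between these matrices.
Then, we observe that any solution assigns to the configurations numbers that
satisfy the shortest-path equation. These numbers are therefore the distances
to the target, and the finite entries of the matrices form the required
automaton. The proof needs no induction on the number of stacks, no
decomposition of runs and no saturation invariant, and it does not assume the
one-stack case. We also derive Atig's upper bounds for emptiness and for global
model checking of $\omega$-regular properties.
\end{abstract}

\maketitle

\section*{Introduction}

A concurrent program with recursive threads has one call stack per thread. Two
stacks are enough to simulate a Turing machine, so the verification of such
programs relies on restricting the way stacks are used. \emph{Ordered
multi-pushdown automata} (OMPA) \cite{BCCC96} number the stacks from $1$ to $n$.
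They may push on any stack at any time, but may read a stack only when all
earlier ones are empty. Their emptiness problem is 2ETIME-complete
\cite{ABH08}, where 2ETIME stands for deterministic time $2^{2^{O(m)}}$ on
inputs of size $m$.

The main theorem of Atig's paper \cite[Theorem~5.3]{Ati12} goes beyond
emptiness. Given an OMPA $\M$ and a configuration $c_f$ with empty stacks, it
provides a finite automaton for the set of all configurations that can reach
$c_f$, in time $O(|\M|^{2^{dn}})$ for a constant $d$. The extensions to
recognizable targets and to linear-time global model checking rest on this
theorem. Its proof introduces pushdown automata that push words from arbitrary
languages and develops a saturation procedure for them. It then simulates an
OMPA in normal form by such an automaton, and carries out two inductions on
$n$, one for emptiness and one for predecessors.

In this paper, we prove the theorem by asking \emph{how far} a configuration is
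from $c_f$. The reason is the following. Reachability satisfies a one-step
equation: $c\ne c_f$ reaches $c_f$ if and only if some successor of $c$ does.
This equation has spurious solutions, supported by cycles and infinite runs,
and a saturation proof needs an invariant to exclude them. By contrast, the
equation
\[
v(c_f)=0,\qquad v(c)=1+\min_{c\to c'}v(c')\quad (c\neq c_f)
\]
has only one solution with values in $\mathbb{N}\cup\{\infty\}$, the distance
to $c_f$. So it is enough to exhibit \emph{some} finitely described function
that satisfies it, and checking this involves only single steps.

To find such a function, we view the content of stack $i$ as a multilinear map,
over the min-plus semiring, whose arguments are the contents of the later
stacks. A stack symbol acts on these maps as a matrix. Thanks to the ordering,
the transitions translate directly into a finite fixed-point system for the
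matrices. The proof then consists of two lemmas: the system has a solution
(Lemma~\ref{lem:solve}), and every solution gives the distance
(Lemma~\ref{lem:distance}). It is the same for all $n\ge1$ and uses no outside
result. The running time is polynomial in $|\M|\cdot|Q|^{2^n}$, where $Q$ is
the set of states, and this is within Atig's bound.

\medskip
\noindent{\bf Related works:}
The closest work, and the simplest earlier proof that we know, is by Clemente,
Parys, Salvati and Walukiewicz \cite{CPSW15} (see also \cite{Cle14}). They
encode OMPA into ordered tree-pushdown systems and saturate an alternating tree
automaton. One inclusion is proved by induction on runs, and the other, more
delicate one by an invariant of the saturation process. The doubly exponential
bound comes from specializing to linear nondeterministic systems. Their theorem
also covers higher-order models, which we do not treat. Our index sets $S_i$
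have the same stratified shape as their states, and the squaring of the state
space at each stack is already present in \cite{Ati12}. Our algorithm, too, is
in effect a saturation. What we contribute is the correctness argument: the
tree encoding, the tree automata and the two inclusions are replaced by a
substitution into the defining equations.

Hague \cite{Hag13} extends Atig's induction to collapsible stacks. Emptiness
can also be decided through grammars \cite{ABH08}, tree-width \cite{MP11} or
split-width \cite{CGN12}. For saturation with one stack, see \cite{BEM97} and
the survey \cite{CH14}.

The tools that we combine are known. The equation above is Bellman's
\cite{Bel58}. For $n=1$, our system is the usual one for weighted pushdown
automata \cite{KS86,RSJM05}. Representing higher-order linear maps by tables
over a semiring, and counting steps with min-plus weights, comes from the
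weighted relational model of linear logic \cite{LMMP13}. That model is used in
\cite{DFP26} to obtain polynomial systems for probabilistic recursion schemes,
and the effect of linearity on the cost of higher-order model checking is
studied in \cite{CGM18}. A translation of ordered systems into higher-order
programs appears in \cite{CPSW15}. Finally, the reductions in
Sections~\ref{sec:targets} and~\ref{sec:ltl} follow \cite{BEM97,Ati12}. They
are not needed for the main theorem, and we prove them so that its consequences
can be checked here as well.

\section{Preliminaries}

This section fixes our notation.

\medskip
\noindent{\bf Integers:}
We write $[i,j]$ for $\{i,\dots,j\}$ and put $\K=\mathbb{N}\cup\{\infty\}$,
with $k+\infty=\infty$ and $\min\emptyset=\infty$. In $\K$, addition
distributes over $\min$, and there is no infinite strictly decreasing sequence.

\medskip
\noindent{\bf Words and automata:}
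The empty word is $\epsilon$. Finite automata are nondeterministic and may have
$\epsilon$-transitions. The size $|\A|$ of an automaton $\A$ counts its states,
letters and transitions.

\medskip
\noindent{\bf Transition systems:}
Given a step relation $\to$ on configurations, a \emph{run} is a finite or
infinite sequence $c_0\to c_1\to\cdots$. Its length is its number of steps,
possibly $0$. The set $\Pre^*(C)$ consists of the configurations from which
some run ends in $C$. The \emph{distance} from $c$ to $c'$ is the least length
of a run from $c$ to $c'$, and is $\infty$ if there is none.

\section{Min-plus multilinear functions}

In this section, we collect the little linear algebra that we need. Let $S$ be
a finite non-empty set. A \emph{vector} is an element of $\K^S$. Minima of
vectors, and sums $k+x$ of a number and a vector, are taken entrywise. The
\emph{unit vector} $e_s$ has entry $0$ at $s$ and $\infty$ elsewhere. A
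\emph{matrix} $A\in\K^{S\times S}$ acts on vectors by
\[
(Ax)(s)=\min_{s'\in S}\bigl(A(s,s')+x(s')\bigr).
\]
In particular, $(Ae_{s'})(s)=A(s,s')$.

\begin{defi}[Multilinear functions]
A function $f:\K^S\to\K$ is \emph{linear} if $f(\min(x,y))=\min(f(x),f(y))$ and
$f(k+x)=k+f(x)$ for all vectors $x,y$ and all $k\in\K$. A function of several
vectors is \emph{multilinear} if it is linear in each of them when the others
are fixed.
\end{defi}

\begin{lem}\label{lem:linear}
Multilinearity is preserved by taking a finite minimum of functions with the
same arguments, adding a constant, fixing an argument, and replacing an
argument $x$ by $Ax$. Two multilinear functions that agree on all tuples of
unit vectors are equal.
\end{lem}

\begin{proof}
The first claim follows from the distributivity of $+$ over $\min$. For the
second, expand each argument as $x=\min_s(x(s)+e_s)$.
\end{proof}

\section{Ordered multi-pushdown automata}

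In this section, we recall the model of \cite{Ati12} in its general form. Input
letters, the initial configuration and final states have no influence on
predecessors, so we leave them out.

\subsection{The model}

\begin{defi}[Ordered multi-pushdown automata]
An OMPA $\M=(n,Q,\Gamma,\Delta)$ has $n\geq1$ stacks, a finite non-empty set
$Q$ of states, a finite stack alphabet $\Gamma=\Gamma_0\uplus\{\bot\}$, and a
set $\Delta$ of transitions
\[
\langle p,\gamma_1,\dots,\gamma_n\rangle\to
\langle q,\alpha_1,\dots,\alpha_n\rangle\qquad(p,q\in Q)
\]
subject to the following conditions.
\begin{itemize}
\item For some $i\in[1,n]$, we have $\gamma_j=\bot$ for $j<i$,
$\gamma_i\in\Gamma\cup\{\epsilon\}$, and $\gamma_j=\epsilon$ for $j>i$.
\item Each $\alpha_j$ has length at most $2$. It lies in $\Gamma_0^*\bot$ if
$\gamma_j=\bot$, and in $\Gamma_0^*$ otherwise.
\end{itemize}
We put $|\M|=n+|Q|+|\Gamma|+|\Delta|$.
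\end{defi}

A \emph{configuration} is a tuple $(p,w_1,\dots,w_n)$ with $p\in Q$ and
$w_j\in\Gamma_0^*\bot$. Stack $j$ is \emph{empty} if $w_j=\bot$. The transition
above induces all steps between configurations that have the form
\[
(p,\gamma_1u_1,\dots,\gamma_nu_n)\to(q,\alpha_1u_1,\dots,\alpha_nu_n).
\]
We say that it \emph{reads} $\gamma_j$ on stack $j$ when $\gamma_j\ne\epsilon$.

A transition that reads nothing will be treated as an abbreviation for the
$|\Gamma|$ transitions that read some $\gamma\in\Gamma$ on stack $1$ and write
$\alpha_1\gamma$ there. The steps are the same, and written words now have
length at most $3$. Every transition thus has a \emph{level}, the largest $i$
with $\gamma_i\neq\epsilon$, and a \emph{head} $(p,i,\gamma_i)$. The head
determines the left-hand side, so we write the transition as
$(p,i,\gamma_i)\to(q,\alpha)$. A transition with head $(p,i,\gamma)$ is enabled
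exactly when the state is $p$, the stacks before $i$ are empty, and $\gamma$ is
on top of stack $i$.

\subsection{Recognizable sets of configurations}

As in \cite{Set10,Ati12}, an \emph{$\M$-automaton} is a finite automaton $\A$
over $\Gamma$ whose set of initial states is $Q$. It recognizes the set
$L_\M(\A)$ of configurations $(p,w_1,\dots,w_n)$ such that $w_1\cdots w_n$ is
accepted from $p$. Such sets are called \emph{recognizable}. Note that the
occurrences of $\bot$ determine how $w_1\cdots w_n$ splits into stacks.

\section{Computing predecessors}

In this section, we prove the main theorem \cite[Theorem~5.3]{Ati12} and then
extend it to arbitrary recognizable targets.

\begin{thm}\label{thm:main}
Let $\M=(n,Q,\Gamma,\Delta)$ be an OMPA, let $q_f\in Q$, and let
$c_f=(q_f,\bot,\dots,\bot)$. An $\M$-automaton recognizing $\Pre^*(\{c_f\})$
can be constructed in time polynomial in $|\M|\cdot|Q|^{2^n}$. In particular,
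the time and the size of the automaton are $O(|\M|^{2^{dn}})$ for an absolute
constant $d$.
\end{thm}

We first write down a system of equations, then show that its solutions give
the distance to $c_f$, and finally read off the automaton.

\subsection{The transitions as equations}

For $i=n,\dots,1$, define
\[
S_i=Q\times S_{i+1}\times\dots\times S_n .
\]
Thus $S_n=Q$ and $|S_i|=|S_{i+1}|^2$ for $i<n$, so that
$|S_i|\le|S_1|=|Q|^{2^{n-1}}$. From now on, $s_i$ ranges over $S_i$ and $x_i$
over $\K^{S_i}$. We regard $x_i$ as the table of coefficients of a function of
a state and of $x_{i+1},\dots,x_n$. It is evaluated by
\begin{equation}\label{eq:eval}
E_i(p;x_i,\dots,x_n)=\min_{s_{i+1},\dots,s_n}
\Bigl(x_i(p,s_{i+1},\dots,s_n)+\sum_{j>i}x_j(s_j)\Bigr).
\end{equation}
This expression is multilinear in $x_i,\dots,x_n$, and unit vectors select
coefficients:
\[
E_i(p;x_i,e_{s_{i+1}},\dots,e_{s_n})=x_i(p,s_{i+1},\dots,s_n).
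\]
We also define $E_{n+1}$, which has no vector arguments, by $E_{n+1}(q_f)=0$
and $E_{n+1}(p)=\infty$ for $p\neq q_f$.

An \emph{interpretation} gives, for each stack $i$, a vector
$\sem{\bot}_i\in\K^{S_i}$ and, for each $a\in\Gamma_0$, a matrix
$\sem{a}_i\in\K^{S_i\times S_i}$. For $u=a_1\cdots a_k\in\Gamma_0^*$, we put
\[
\sem{u}_i\,x_i=\sem{a_1}_i\bigl(\cdots(\sem{a_k}_i\,x_i)\bigr)
\qquad\text{and}\qquad
\sem{u\bot}_i=\sem{u}_i\sem{\bot}_i ,
\]
with $\sem{\epsilon}_i\,x_i=x_i$. So a stack content $w$ denotes a vector, and
$\sem{uw}_i=\sem{u}_i\sem{w}_i$. We omit the subscript when the position of an
argument determines it. The \emph{value} of a configuration is
\[
v(p,w_1,\dots,w_n)=E_1(p;\sem{w_1},\dots,\sem{w_n}).
\]

An interpretation is a \emph{solution} if the following hold for all $p\in Q$,
$i\in[1,n]$, $a\in\Gamma_0$ and all vectors $x_i,\dots,x_n$:
\begin{align}
&E_i(p;\sem{a}x_i,x_{i+1},\dots,x_n)\notag\\
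&\qquad=1+\min_{(p,i,a)\to(q,\alpha)}
E_1\bigl(q;\sem{\alpha_1},\dots,\sem{\alpha_{i-1}},
\sem{\alpha_i}x_i,\dots,\sem{\alpha_n}x_n\bigr),\label{eq:letter}\\[1.5ex]
&E_i(p;\sem{\bot},x_{i+1},\dots,x_n)
=\min\Bigl\{E_{i+1}(p;x_{i+1},\dots,x_n),\notag\\
&\qquad\phantom{{}={}}1+\min_{(p,i,\bot)\to(q,\alpha)}
E_1\bigl(q;\sem{\alpha_1},\dots,\sem{\alpha_i},
\sem{\alpha_{i+1}}x_{i+1},\dots,\sem{\alpha_n}x_n\bigr)\Bigr\}.\label{eq:bottom}
\end{align}
The subscripted minima range over the transitions with the indicated head.
Informally, $E_i$ is the cost of finishing when it is the turn of stack $i$. A
non-empty stack must take a transition, which costs $1$ and returns the turn to
stack $1$. An empty stack may also pass the turn to the next one for free.

\begin{lem}\label{lem:solve}
There is a solution for which the set of positions of finite entries can be
computed in time polynomial in $|\M|\cdot|S_1|$.
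\end{lem}

\begin{proof}
Under any interpretation, both sides of \eqref{eq:letter} are multilinear in
$x_i,\dots,x_n$, and both sides of \eqref{eq:bottom} are multilinear in
$x_{i+1},\dots,x_n$. (Here the ordering is essential: the stacks before $i$ are
known to be empty, so no variable for them occurs on the right.) By
Lemma~\ref{lem:linear}, it suffices to satisfy the equations for unit vectors
$x_j=e_{s_j}$. The left-hand sides then become
\[
\sem{a}_i\bigl((p,s_{i+1},\dots,s_n),s_i\bigr)
\qquad\text{and}\qquad
\sem{\bot}_i(p,s_{i+1},\dots,s_n),
\]
and each entry of the interpretation arises exactly once in this way. Listing
the $N\le n|\Gamma||S_1|^2$ entries as a tuple $\theta\in\K^N$, we obtain a
system $\theta=\Phi(\theta)$, where $\Phi$ is built from constants, $\min$ and
$+$. Since $\Phi$ is monotone, the sequence $\theta_0=(\infty,\dots,\infty)$,
$\theta_{k+1}=\Phi(\theta_k)$ is non-increasing. Hence it is eventually
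constant, and its limit is a solution.

Let $X_k$ be the set of positions at which $\theta_k$ is finite. A minimum is
finite when some term is, and a sum is finite when all terms are. So $X_{k+1}$
is obtained from $X_k$ alone, by evaluating $\Phi$ with $\vee$ and $\wedge$ in
place of $\min$ and $+$. The sets $X_k$ increase, and so they are constant from
$k=N$ on. Thus $X_N$ is the required set. Each of the $N$ rounds evaluates $N$
right-hand sides. Each of these takes $O(n(|\Delta|+1))$ Boolean matrix-vector
products and evaluations of \eqref{eq:eval}, all in dimension at most $|S_1|$.
\end{proof}

\subsection{Values are distances}

The next lemma is the entire correctness argument.

\begin{lem}\label{lem:distance}
Under any solution, the value $v(c)$ of every configuration $c$ is the distance
from $c$ to $c_f$.
\end{lem}

\begin{proof}
Let $c=(p,w_1,\dots,w_n)$. Put $v_i=E_i(p;\sem{w_i},\dots,\sem{w_n})$, so that
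$v_1=v(c)$ and $v_{n+1}=E_{n+1}(p)$. Let $m_i$ be the minimum of $1+v(c')$ over
the steps $c\to c'$ by transitions of level $i$. Suppose that the stacks before
$i$ are empty, and substitute $x_j=\sem{w_j}$ for $j>i$.
\begin{itemize}
\item If $w_i=\bot$, then \eqref{eq:bottom} reads $v_i=\min(v_{i+1},m_i)$.
\item If $w_i=aw$ with $a\in\Gamma_0$, then \eqref{eq:letter} with
$x_i=\sem{w}$ reads $v_i=m_i$. In this case no transition of level greater than
$i$ is enabled.
\end{itemize}
Apply this for $i=1,2,\dots$, up to the first non-empty stack. If there is
none, we are left with the extra term $v_{n+1}$, which is $0$ if $c=c_f$ and
$\infty$ otherwise. Altogether,
\[
v(c_f)=0,\qquad v(c)=1+\min_{c\to c'}v(c')\quad\text{for }c\neq c_f .
\]
So a step lowers the value by at most $1$, and every run from $c$ to $c_f$ has
length at least $v(c)$. Conversely, every configuration of finite value other
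than $c_f$ has a successor whose value is smaller by exactly $1$. If $v(c)$ is
finite, following such successors must stop, and it can stop only at $c_f$,
after $v(c)$ steps.
\end{proof}

\subsection{Constructing the automaton}

It remains to recognize the configurations of finite value.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the solution of Lemma~\ref{lem:solve}. Let $\A_i$ be the automaton with
states $S_i\uplus\{f\}$ and transitions
\[
s\xrightarrow{a}s'\ \text{ if }\sem{a}_i(s,s')<\infty,\qquad\qquad
s\xrightarrow{\bot}f\ \text{ if }\sem{\bot}_i(s)<\infty .
\]
By the definition of the matrix action, the words leading from $s$ to $f$ form
the language $L_i(s)=\{w\in\Gamma_0^*\bot\mid\sem{w}_i(s)<\infty\}$. By
Lemma~\ref{lem:distance}, a configuration $(p,w_1,\dots,w_n)$ reaches $c_f$ if
and only if its value is finite. By \eqref{eq:eval}, this means that
\[
w_1\cdots w_n\in\bigcup_{s_2,\dots,s_n}
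L_1(p,s_2,\dots,s_n)\,L_2(s_2)\cdots L_n(s_n).
\]
For each $(p,s_2,\dots,s_n)\in S_1$, chain fresh copies of $\A_1,\dots,\A_n$ by
$\epsilon$-transitions so as to accept the corresponding concatenation, and
attach the chain to the initial state $p$. The resulting $\M$-automaton
recognizes $\Pre^*(\{c_f\})$, and the whole construction takes time polynomial
in $|\M|\cdot|S_1|$.
\end{proof}

An OMPA has a non-empty language when its initial configuration reaches
$(q_f,\bot,\dots,\bot)$ for some final state $q_f$. One membership test per
final state therefore gives the 2ETIME upper bound for emptiness
\cite[Theorem~4.6]{Ati12}.

\subsection{Recognizable targets}\label{sec:targets}

For $G\subseteq Q$, let $\Pre^G(C)$ be the set of configurations that reach $C$
by a run in which some step starts from a state of $G$. In particular, $\Pre^Q$
is the operator $\Pre^+$ of reachability in at least one step. The next
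statement contains \cite[Theorems~5.6 and~5.7]{Ati12}.

\begin{thm}\label{thm:regular}
Given an OMPA $\M$, an $\M$-automaton $\A$ and a set $G\subseteq Q$, one can
construct $\M$-automata for $\Pre^*(L_\M(\A))$ and $\Pre^G(L_\M(\A))$ in time
$(|\M|\cdot|\A|)^{O(2^n)}$.
\end{thm}

\begin{proof}
We let $\M$ finish by feeding its stacks to $\A$. Add a new state $q_f$, and
new states $(r,i)$ for every state $r$ of $\A$ and $i\in[1,n+1]$. Add the
following transitions, which leave the stacks unchanged unless stated
otherwise:
\begin{itemize}
\item from each $p\in Q$ to $(p,1)$, and from $(r,n+1)$ to $q_f$ for each final
state $r$ of $\A$;
\item for $r\xrightarrow{\epsilon}r'$ in $\A$ and $i\le n+1$, one from $(r,i)$
to $(r',i)$;
\item for $r\xrightarrow{a}r'$ with $a\in\Gamma_0$ and $i\le n$, one with head
$((r,i),i,a)$ that erases $a$ and enters $(r',i)$;
\item for $r\xrightarrow{\bot}r'$ and $i\le n$, one with head $((r,i),i,\bot)$
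that enters $(r',i+1)$.
\end{itemize}
No transition leads from a new state back to $Q$. The runs from
$((p,1),w_1,\dots,w_n)$ to $c_f$ spell out exactly the accepting runs of $\A$
on $w_1\cdots w_n$ from $p$. Hence a configuration of $\M$ reaches $c_f$ in the
new OMPA if and only if it lies in $\Pre^*(L_\M(\A))$. Apply
Theorem~\ref{thm:main}, and keep only the states of $Q$ as initial states.

For $\Pre^G$, add to the state of $\M$ a bit that is set by every transition
from a state of $G$ and is never reset. Compute the predecessors of $L_\M(\A)$
with the bit set, and keep as initial the states where it is not set.
\end{proof}

\section{Global model checking of linear-time properties}\label{sec:ltl}

In this section, we recover the upper bounds of \cite[Section~6]{Ati12} from
Theorem~\ref{thm:regular}. We use the lasso argument of \cite{BEM97,Ati12},
arranged so as to allow emptiness tests on every stack.

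\subsection{Repeated reachability}

Let $\mathit{Rep}(G)$ be the set of configurations having an infinite run that
visits $G\subseteq Q$ infinitely often.

\begin{thm}\label{thm:rep}
An $\M$-automaton for $\mathit{Rep}(G)$ can be constructed in time
$|\M|^{O(2^n)}$.
\end{thm}

\begin{proof}
For a head $h=(p,i,\gamma)$, let $C_h$ be the set of configurations in which
transitions with head $h$ are enabled, and let $c_h$ be its element with the
shortest stacks. Call stack $j$ \emph{protected} if $j>i$, or if $j=i$ and
$\gamma\neq\bot$. Let $\M_h$ be $\M$ without the transitions that read $\bot$
on a protected stack. Call $h$ \emph{repeating} if $c_h\in\Pre^G(C_h)$ holds in
$\M_h$. We claim that
\[
\mathit{Rep}(G)=\bigcup_{h\text{ repeating}}\Pre^*(C_h).
\]
There are at most $n|Q||\Gamma|$ heads, and each $C_h$ has an automaton of size
polynomial in $|\M|$. So the theorem follows from the claim, with two
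applications of Theorem~\ref{thm:regular} and one membership test per head.

\smallskip
\noindent($\supseteq$) Let $h$ be repeating. Every $c\in C_h$ is obtained from
$c_h$ by inserting words just above $\bot$ in the protected stacks. The same
insertion turns runs of $\M_h$ into runs of $\M$, and maps $C_h$ into itself.
So every $c\in C_h$ has a run back to $C_h$ containing a step from $G$.
Repeating this forever gives $C_h\subseteq\mathit{Rep}(G)$, and hence
$\Pre^*(C_h)\subseteq\mathit{Rep}(G)$.

\smallskip
\noindent($\subseteq$) Take a run from $c$ that visits $G$ infinitely often.
Let $i$ be the largest level used infinitely often, and discard a prefix so
that no higher level is used. Call a step of level $i$ \emph{low} if stack $i$
is no higher at its start than at the start of any later step of level $i$.
There is a low step beyond any given point, namely one that minimizes this
height. So infinitely many low steps have the same head $h=(p,i,\gamma)$.
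Choose two of them, starting from $c'$ and later from $c''$, such that the part
of the run from $c'$ to $c''$ contains a step from $G$. Then $c',c''\in C_h$
and $c\in\Pre^*(C_h)$.

In $c'$, mark all symbols of the protected stacks except the top symbol of
stack $i$. No marked symbol is read from then on. Indeed, the stacks after $i$
are not read at all, and stack $i$ is read only by steps of level $i$, when it
is at least as high as in $c'$. So the run from $c'$ to $c''$ is a run of
$\M_h$, and it remains one when the marked symbols other than $\bot$ are
deleted. It then leads from $c_h$ to $C_h$, so $h$ is repeating.
\end{proof}

\subsection{\texorpdfstring{$\omega$}{Omega}-regular properties}

Let $\Lambda:Q\to2^{\mathit{Prop}}$ label the states by sets of atomic
propositions. The \emph{trace} of an infinite run is the sequence of labels of
its states.

\begin{thm}\label{thm:ltl}
Let $\B$ be a B\"uchi automaton over $2^{\mathit{Prop}}$. In time
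$(|\M|\cdot|\B|)^{O(2^n)}$, one can construct an $\M$-automaton for the set of
configurations having an infinite run whose trace is accepted by $\B$.
\end{thm}

\begin{proof}
Form the product OMPA with states $(p,b)$, where $b$ is a state of $\B$. A
transition of $\M$ from $p$ to $q$ and a transition
$b\xrightarrow{\Lambda(p)}b'$ of $\B$ give a transition from $(p,b)$ to
$(q,b')$ with the same stack operations. Apply Theorem~\ref{thm:rep}, with $G$
the set of states $(p,b)$ such that $b$ is accepting. Then take $Q$ as a fresh
set of initial states, with an $\epsilon$-transition from $p$ to $(p,b)$ for
every initial state $b$ of $\B$.
\end{proof}

For a formula $\varphi$ of LTL or of the linear-time $\mu$-calculus, a B\"uchi
automaton accepting the traces that violate $\varphi$ can be built in
exponential time \cite{VW86,Var88}. With these translations, which are the ones
used in \cite[Theorem~6.3]{Ati12}, Theorem~\ref{thm:ltl} yields the
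configurations from which some infinite run violates $\varphi$. When
$|\B|=2^{O(|\varphi|)}$, as for LTL, the bound reads
$O((2^{|\varphi|}\cdot|\M|)^{2^{dn}})$. Complementing the automaton shows that
the configurations satisfying $\varphi$ form an effectively recognizable set.
For both logics, a membership test (without complementation) decides in 2ETIME
whether a given configuration satisfies $\varphi$. As in \cite{Ati12}, the
matching lower bound is that of \cite{ABH08}.

\section{Conclusion}

The ordering of the stacks lets the transitions of an OMPA be read as a finite
system of equations between multilinear functions. Charging one unit per
transition forces every solution of this system to describe the distance to the
target. Atig's theorem follows, with its complexity bound, by recording which
entries of a solution are finite.

Linearity holds because an OMPA never copies a stack. A natural question is
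whether the same uniqueness argument can replace the saturation invariants for
the models of \cite{Hag13,CPSW15}, in which stacks can be copied.

\end{document}
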